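\documentclass[11pt,english]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Strengthening Nash Equilibria in All Bayesian Games,\\ with Optimal Size and Optimal Promises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geffner and Tennenholtz showed that adding actions to a Bayesian game can make a given Nash equilibrium semi-strong and, if types are independent, Pareto-dominant. They asked whether Pareto-dominance is possible with correlated types, how many actions must be added, and how much the designer must promise. We answer all three questions. In every bounded Bayesian game, adding $|A_i|+1$ actions for each player $i$ makes the given equilibrium semi-strong and makes all equilibria payoff-equivalent to it. With finitely many types, $|A_i|$ new actions suffice for Pareto-dominance, and in finite normal-form games two suffice. Each of these three numbers is optimal. Finally, rewards of at most $R$ and fines of at most $F$ yield a finite extension of this kind for all finite games with utilities in $[0,M]$ if and only if $R>0$, $F>0$ and $R+F>M$.
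\end{abstract}

\section{Introduction}

Two inspectors must each visit one of two sites. They enjoy company, so each gets utility $2$ if they pick the same site and $0$ otherwise. Their employer wants them to choose independently and uniformly at random. This is a Nash equilibrium, worth $1$ to each, but they would rather agree on a site, and neither would want to break that agreement. Now suppose that the employer offers two further options:
\begin{itemize}
\item \textbf{Double:} visit a site at doubled stakes, getting $3$ if the other inspector is there and $-1$ if not.
\item \textbf{Settle:} take a sure utility of $1$.
\end{itemize}
One rule takes precedence over these payoffs. An inspector whose colleague takes a new option gets $1$ if she also takes a new option, and $0$ otherwise.

Random visits are still an equilibrium, since both options are worth exactly $1$ against them. An inspector who expects more than $1$, however, prefers to double. Her colleague then strictly prefers a new option too, and this wipes out her profit. In fact, every equilibrium of the larger game is worth exactly $1$ to both inspectors.

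Geffner and Tennenholtz~\cite{GT} studied in general what a designer can gain by adding actions. Given an equilibrium $\sigma$ of a bounded Bayesian game, they build an extension in which $\sigma$ is \emph{semi-strong}: no coalition has a self-enforcing deviation that benefits all its members. With independent types, $\sigma$ also Pareto-dominates the other equilibria of their extension, in which player $i$ has at most $n|A_i|\max_j|A_j|$ actions. With correlated types, they add $\prod_j|A_j|$ actions per player and obtain only \emph{quasi} Pareto-dominance, which allows one player to prefer another equilibrium. They leave three problems open: Pareto-dominance with correlated types, the minimum size of the extension, and the minimum amount that must be promised.

We resolve the three problems. The device used for the inspectors works in every bounded Bayesian game. It gives every type exactly its utility under $\sigma$ in every equilibrium, even if the players can correlate their actions, and it adds only $|A_i|+1$ actions. We then find the exact worst-case number of new actions needed for Pareto-dominance. It is $|A_i|$ in finite Bayesian games and $2$ in finite normal-form games. We also determine exactly which bounds on rewards and fines suffice. The authors of~\cite{GT} conjectured that their own construction already gives Pareto-dominance. We show that it does not, so a different construction is needed.

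\subsection{Related work}

Our results belong to two lines of work. The first concerns \textbf{resilience to coalitions}. Strong equilibrium is due to Aumann~\cite{Aumann}, coalition-proofness to Bernheim, Peleg and Whinston~\cite{BPW}, and semi-strong equilibrium to Penn, Polukarov and Tennenholtz~\cite{PPT}. The closest work is~\cite{GT}, whose bounds are, to our knowledge, the best previously known. We take from it the model and the idea of offering side bets that are fair under $\sigma$. Its bets are on the actions of other players. In our main construction a player bets on her own utility, and a bet forces the others to use new actions as well. Our lower bound for correlated types develops an example of~\cite{GT} in which types satisfy a parity constraint.

The second line concerns \textbf{removing unwanted equilibria}. Ma, Moore and Turnbull~\cite{MMT} and Mookherjee and Reichelstein~\cite{MR} augment a mechanism with messages that go unused in the desired equilibrium and upset the others. Dybvig and Spatt~\cite{DS} remove bad equilibria by an insurance that costs nothing in equilibrium, which is also the role of \emph{Settle}. Monderer and Tennenholtz~\cite{MT} study promises of nonnegative payments. For finite normal-form games, Govindan, Laraki and Pahl~\cite{GLP}, extending von Schemde and von Stengel~\cite{SS}, prove that an isolated equilibrium can be made unique by adding inferior replies if and only if it has index $+1$. Our conclusion is weaker than uniqueness, but it holds for every equilibrium and allows private information. The construction with optimal promises uses a technique from \cite{GW,GLP}, in which a player's discretized report of another player's mixed strategy triggers a change in payoffs. We elicit these reports with Brier's scoring rule~\cite{Brier}.

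\subsection{Paper Structure}

Section~\ref{sec:def} fixes the model and Section~\ref{sec:results} states the four theorems. Section~\ref{sec:sketch} explains the ideas and gives the counterexample to the conjecture of~\cite{GT}. Sections~\ref{sec:one}--\ref{sec:four} prove the theorems in order, and Section~\ref{sec:conclusion} lists what remains open.

\section{Basic definitions}\label{sec:def}

\subsection{Games and Equilibria}

A Bayesian game $\Gamma=(P,T,q,A,U)$ has players $P=\{1,\dots,n\}$ with $n\ge2$, measurable spaces $T_i$ of types and $A_i$ of actions, a prior $q$ on $T=\prod_iT_i$, and measurable utilities $u_i:T_i\times A\to\R$, where $A=\prod_iA_i$. Singletons are measurable. All games in this paper have bounded utilities, and $M>0$ denotes the length of an interval containing all utilities of $\Gamma$.

A strategy $\tau_i$ is a probability kernel from $T_i$ to $A_i$. Players randomize independently given their types, and $u_i(\tau)$ is the expected utility of $i$ under the profile $\tau$. A profile is a Nash equilibrium if no player can raise her expected utility by changing her strategy. A game is \emph{finite} if $T$ and $A$ are finite, and it is a \emph{normal-form} game if $|T|=1$. When $T$ is finite we assume that every type of every player has positive probability. We write $[m]=\{1,\dots,m\}$.

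\subsection{Resilience to coalitions}

Fix a Nash equilibrium $\sigma$. For a nonempty $S\subseteq P$, an \emph{$S$-equilibrium} is a profile $\tau$ such that $\tau_j=\sigma_j$ for $j\notin S$ and no member of $S$ has a profitable unilateral deviation. The equilibrium $\sigma$ is \emph{semi-strong} if there are no $S$ and $S$-equilibrium $\tau$ with $u_i(\tau)>u_i(\sigma)$ for all $i\in S$.

We also consider coalitions that use a mediator. A joint distribution of $(t,a)$ is \emph{$S$-obedient} if $t$ has law $q$, the players outside $S$ follow $\sigma$, and no $i\in S$ benefits from replacing $a_i$ by a measurable function of $(t_i,a_i)$. Every $S$-equilibrium induces an $S$-obedient distribution. For $S=P$, so does every correlated or communication equilibrium.

\subsection{Game extensions}

An \emph{extension} $\Gamma'$ of $\Gamma$ has the same players, types and prior, action sets $A_i'\supseteq A_i$, and utilities $u_i'$ that agree with $u_i$ on $T_i\times A$. Actions in $A_i$ are \emph{old} and the others are \emph{new}. An action profile is \emph{calm for $i$} if all players other than $i$ choose old actions. Otherwise it is an \emph{alarm for $i$}.

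To measure promises we regard a new action as an old action together with a message, as in the constructions of~\cite{GT}, and bound the transfers that messages trigger.

\begin{definition}
$\Gamma'$ is an \emph{$(R,F)$-extension} if there are maps $\pi_i:A_i'\to A_i$, equal to the identity on $A_i$, such that for all $i$, $t_i$ and $b\in A'$,
$$-F\le u_i'(t_i,b)-u_i\bigl(t_i,\pi_1(b_1),\dots,\pi_n(b_n)\bigr)\le R.$$
We call $\pi_i(b_i)$ the \emph{base} of $b_i$.
\end{definition}

\subsection{Comparing Nash Equilibria}

We say that $\sigma$ \emph{Pareto-dominates} $\tau$ if $u_i(\sigma)\ge u_i(\tau)$ for all $i$, and that they are \emph{payoff-equivalent} if equality holds for all $i$. Quasi Pareto-dominance only requires the sum of these inequalities over each set of at least two players.

Let $v_i(t_i)$ be a version of $\E_\sigma[u_i\mid t_i]$ with values between $\inf u_i$ and $\sup u_i$. The \emph{gain} of $i$ is $g_i(t_i,a)=u_i(t_i,a)-v_i(t_i)$, so $|g_i|\le M$. In an extension the gain is $g_i'=u_i'-v_i$, and we will often define an extension by listing its gains.

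\begin{definition}
An extension \emph{protects} $\sigma$ if $\sigma$ is a Nash equilibrium of it and, for every $S$, every $S$-equilibrium $\tau$ of the extension satisfies $\E_\tau[g_i'\mid t_i]\le0$ almost surely for all $i\in S$.
\end{definition}

In such an extension $\sigma$ is semi-strong and, taking $S=P$, it Pareto-dominates every Nash equilibrium. Once $\sigma$ is known to be an equilibrium of the extension, only coalitions with $|S|\ge2$ need to be checked. Indeed, if $S=\{i\}$ and the conditional gain were positive on a non-null set of types, then $i$ would profit from playing $\tau_i$ on that set and $\sigma_i$ elsewhere.

\section{Main Results}\label{sec:results}

The first theorem places no restriction on the prior, the types or the actions.

\begin{theorem}\label{thm:one}
Let $\sigma$ be a Nash equilibrium of a bounded Bayesian game $\Gamma$. There is an extension $\Gamma'$, in which the new actions of each player $i$ are a copy of $A_i$ and one further action, such that:
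\begin{itemize}
\item[(a)] $\sigma$ is a semi-strong Nash equilibrium of $\Gamma'$.
\item[(b)] Every Nash equilibrium of $\Gamma'$ is payoff-equivalent to $\sigma$. In particular, $\sigma$ Pareto-dominates all of them.
\item[(c)] If $|S|\ge2$, every $S$-obedient distribution in $\Gamma'$ satisfies $\E[u_i'\mid t_i]=v_i(t_i)$ almost surely for all $i\in S$.
\end{itemize}
\end{theorem}

Part (b) cannot be improved to uniqueness. Suppose that all utilities are zero, the types are independent fair bits, and under $\sigma$ everyone plays her type. Then playing the opposite bit is an equilibrium of every extension in which $\sigma$ is one.

The next two theorems determine the size of the extension.

\begin{theorem}\label{thm:two}
\leavevmode
\begin{itemize}
\item[(a)] If $T$ is finite, every Nash equilibrium is protected by an extension in which the new actions of each player $i$ are a copy of $A_i$.
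\item[(b)] For all $n\ge3$ and $m\ge4$ there is a finite $n$-player game with $m$ actions per player and an equilibrium $\sigma$ with the following property. Let $\Gamma'$ be any extension in which $\sigma$ is an equilibrium. If $\sigma$ Pareto-dominates all equilibria of $\Gamma'$, then every player has at least $m$ new actions. If all equilibria of $\Gamma'$ are payoff-equivalent, then every player has at least $m+1$ new actions.
\item[(c)] For all $m\ge2$ there is a finite two-player game with independent types, $|A_1|=m$, and an equilibrium that can be made Pareto-dominant only by giving player $1$ at least $m-1$ new actions.
\end{itemize}
\end{theorem}

Thus the sizes in Theorem~\ref{thm:one} and Theorem~\ref{thm:two}(a) are both optimal. Without private information, the size does not grow with the game at all.

\begin{theorem}\label{thm:three}
\leavevmode
\begin{itemize}
\item[(a)] Let $\sigma$ be a Nash equilibrium of a normal-form game. If every $\sigma_i$ has an atom, as is always the case for finite or countable action sets, then $\sigma$ is protected by an extension with two new actions per player.
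\item[(b)] For every $n\ge2$ there is a finite $n$-player normal-form game with an equilibrium that is not a Pareto-dominant equilibrium of any extension with at most one new action per player.
\end{itemize}
\end{theorem}

The hypothesis on atoms cannot be dropped (Example~\ref{ex:atomless}). The last theorem determines how much must be promised.

\begin{theorem}\label{thm:four}
Let $M>0$ and $R,F\ge0$.
\begin{itemize}
\item[(a)] If $R>0$, $F>0$ and $R+F>M$, then every Nash equilibrium of every finite Bayesian game with utilities in $[0,M]$ is protected by a finite $(R,F)$-extension.
\item[(b)] Otherwise, there is a $2\times2$ normal-form game with utilities in $[0,M]$ and an equilibrium that is not Pareto-dominant in any finite $(R,F)$-extension.
\end{itemize}
\end{theorem}

For instance, transfers of absolute value at most $M/2+\varepsilon$ always suffice, and $M/2$ does not. The construction of~\cite{GT} for correlated types imposes a fine of $2|A|(M+1)$ per winning bet.

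\section{Sketch of the Proofs}\label{sec:sketch}

We first show why betting on other players is not enough. In the construction of \cite[Section~6]{GT}, a player may bet on the action profile of the others. Let $p$ be the probability of the named profile under $\sigma$, given her type. She receives $1-p$ if the bet wins and $-p$ if it loses. When it wins, every other player is fined a constant $C$.

\begin{example}\label{ex:conjecture}
There are three players with $T_i=A_i=\{0,1\}$, and all utilities are zero. The types $t_2,t_3$ are independent fair bits, and $t_1=t_2\oplus t_3$. Under $\sigma$, player $1$ plays $0$ and the others play their types. Under $\tau$, players $2$ and $3$ play uniformly at random and do not bet. Player $1$ plays $0$ and bets on a uniformly random pair $(b_2,b_3)$ with $b_2\oplus b_3\neq t_1$.
\end{example}

The bets of player $1$ are worth $1/4$ and her other possible bets are worth $-1/4$, so she is playing a best reply. Given $t_2$, the law of $(a_1,a_3)$ is the same under $\tau$ and $\sigma$, so all bets of player $2$ are worth $0$. Whichever action he takes, he is fined with probability $1/4$. The same holds for player $3$. Hence $\tau$ is an equilibrium for every $C$, and player $1$ strictly prefers it to $\sigma$. This refutes the conjecture of~\cite{GT}.

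The trouble is that only one player notices the deviation, and nothing takes her profit away. In Theorem~\ref{thm:one}, a player who expects a profit doubles it, and doubling is visible to everyone. A player who thinks an alarm is at all possible abandons the old actions. So the members of a coalition use new actions either all together or not at all, and in both cases nobody gains.

In a normal-form game, a player's equilibrium utility is the utility of any action in her support. It is therefore enough to double one fixed action, her \emph{anchor}, and to let the others report when the anchor has been abandoned. This gives Theorem~\ref{thm:three}(a).

The lower bounds use only equilibria in old actions. Each new action imposes one inequality on such an equilibrium for each type. In Theorem~\ref{thm:two}(b), two players correlate their actions in a way that only two types of a third player can notice, and a dimension count shows that these types have too few inequalities. In Theorem~\ref{thm:three}(b), a player's utility can be monitored only by herself. This uses up her single new action, so none is left to monitor the supports.

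For Theorem~\ref{thm:four}(a), tiny stakes are enough to force a profiting coalition onto new actions. These actions contain reports of types and forecasts of the other members' play. If a player is forecast to stray from $\sigma$, her utility is flattened to a constant, after which a tiny incentive steers her back. Flattening is where $R+F>M$ is used.

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

\subsection{Construction of $\Gamma'$}

Give player $i$ a new action $\hat a_i$ for each $a_i\in A_i$ (\emph{Double}) and a new action $\bot$ (\emph{Settle}). Her gain $g_i'$ is:
$$
\begin{array}{c|cc}
\text{own action}&\text{calm for }i&\text{alarm for }i\\\hline
a_i&g_i(t_i,a_i,a_{-i})&-1\\
\hat a_i&2g_i(t_i,a_i,a_{-i})&0\\
\bot&0&0
\end{array}
$$
This defines a bounded extension of $\Gamma$.

\subsection{Proof of Correctness}

We first check that $\sigma$ is an equilibrium of $\Gamma'$. Given a strategy $\tau_i$ in $\Gamma'$, define a strategy $\tilde\tau_i$ in $\Gamma$ as follows. Draw an action from $\tau_i(t_i)$. If it is $\hat a_i$, play $a_i$. If it is $\bot$, follow $\sigma_i(t_i)$. If it is an old action $a_i$, toss a fair coin to choose between $a_i$ and following $\sigma_i(t_i)$. Against $\sigma_{-i}$, following $\sigma_i(t_i)$ has conditional gain $0$. So the expected gain of $\tau_i$ is twice that of $\tilde\tau_i$, which is at most $0$.

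Next we prove (c). Fix an $S$-obedient distribution with $|S|\ge2$. For $i\in S$, let $O_i$ be the event that $i$ plays an old action, and let $K_i$ be the event that the profile is calm for $i$. Let $B$ be any event determined by $t_i$. On $B\cap O_i$, player $i$ could replace $a_i$ by $\hat a_i$, or she could replace it by $\bot$. Neither deviation is profitable, so
\begin{align*}
\E[g_i\one_{B\cap O_i\cap K_i}]+\Pr(B\cap O_i\cap K_i^c)&\le0,\\
-\E[g_i\one_{B\cap O_i\cap K_i}]+\Pr(B\cap O_i\cap K_i^c)&\le0.
\end{align*}
Adding the inequalities shows that the probability vanishes, and then so does the expectation. Thus, for all $i\in S$ and all such $B$,
\begin{equation}\label{eq:contagion}
\Pr(O_i\cap K_i^c)=0\qquad\text{and}\qquad\E[g_i\one_{B\cap O_i\cap K_i}]=0.
\end{equation}
Choose $j\in S\setminus\{i\}$. On $O_i^c\cap K_i$, player $j$ plays an old action during an alarm for $j$. This event is therefore null, by~\eqref{eq:contagion} applied to $j$. On $O_i^c\cap K_i^c$ we have $g_i'=0$. Summing over the four cases gives $\E[g_i'\one_B]=0$ for every $B$, which is (c).

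It follows that $\Gamma'$ protects $\sigma$, which gives (a). Part (b) follows from the case $S=P$. \qed

\medskip
A designer who wants to discourage the new actions can subtract $1$ from the whole alarm column. No incentive changes, and the conditional gain becomes $-\Pr(K_i^c\mid t_i)$. Every equilibrium that uses a new action with positive probability is then strictly worse than $\sigma$ for all players.

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

\subsection{Part (a)}

Let $q_{\min}$ be the least positive value of $q(t)$, and choose $H>3M/q_{\min}$. In the construction of Section~\ref{sec:one}, delete $\bot$ and replace the entry $-1$ by $-H$. As before, $\sigma$ is an equilibrium.

Let $\tau$ be an $S$-equilibrium with $|S|\ge2$, and suppose that type $t_i$ of a member $i$ has expected gain $\gamma>0$. If an old action $a_i$ attained $\gamma$, then $\hat a_i$ would gain at least $2\gamma$. So $t_i$ plays new actions with probability $1$.

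Take $j\in S\setminus\{i\}$ and any type $t_j$ with $q(t_i,t_j)>0$. This type faces an alarm with probability at least $q(t_i\mid t_j)\ge q_{\min}$. Its old actions gain at most $M-Hq_{\min}<-2M$, while its new actions gain at least $-2M$. So it also plays new actions with probability $1$. Hence $t_i$ faces an alarm with probability $1$, and $\gamma=0$, a contradiction. \qed

\subsection{Part (b)}

It suffices to construct a game in which the bounds hold for player $1$. To obtain them for all players at once, draw a uniform index $i\in P$, include it in every type, and play a copy of that game with $i$ in the role of player $1$. An equilibrium of one copy, combined with $\sigma$ in the other copies, is an equilibrium of the whole game.

\subsubsection{The game}

All action sets are $[m]$. The real $m\times m$ matrices with zero row and column sums form a space of dimension $(m-1)^2\ge2m$. Choose orthonormal matrices $f_1,\dots,f_{2m}$ in this space, and let $V$ be their span. For $D\in V$ write $D_k=\langle f_k,D\rangle$.

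Let $\mathcal I$ be the family of $m$-element subsets of $[2m]$. The type $\theta$ of player $1$ lies in $\mathcal I\cup\{*,\circ\}$. Each type in $\mathcal I\cup\{*\}$ has the same probability $p$, and $\circ$ has probability $2(m-1)p$.

The types of players $2$ and $3$ are arrays of signs $\xi,\zeta\in\{\pm1\}^{\mathcal I\times[m]}$. The array $\xi$ is uniform and independent of $\theta$. If $\theta=I\in\mathcal I$, then $\zeta_{I,k}=\xi_{I,k}$ for all $k$. If $\theta=*$, then $\zeta=-\xi$. All coordinates of $\zeta$ not specified by these rules are independent fair signs. Note that $\zeta$ is also independent of $\theta$. Any further players have a single type.

Type $I$ of player $1$ has utility $f_k(a_2,a_3)$, where $k$ is the $a_1$-th smallest element of $I$. All other utilities are zero. Let $\sigma$ be uniform play by all types. Every action is worth $0$ against $\sigma$, so $\sigma$ is an equilibrium.

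\subsubsection{Choice of a deviation}

Consider an extension in which $\sigma$ is an equilibrium and player $1$ has $\kappa\le m$ new actions. For a new action $b$, let $r_{\theta,b}$ be the matrix of its expected utilities for type $\theta$ against old actions $(a_2,a_3)$, when any further players follow $\sigma$. Let $J$ be the uniform distribution on $[m]^2$. Since $\sigma$ is an equilibrium, $\langle r_{\theta,b},J\rangle\le0$.

\begin{lemma}\label{lem:D}
There are $I\in\mathcal I$ and $D\in V$ such that $\gamma=\max_{k\in I}D_k$ is nonzero and
$$\langle r_{*,b},D\rangle=0,\qquad\langle r_{I,b},D\rangle\le\gamma\qquad\text{for all new actions }b.$$
If $\kappa<m$, they can be chosen with $\gamma>0$.
\end{lemma}

\begin{proof}
The equations $\langle r_{*,b},D\rangle=0$ hold on some $m$-dimensional subspace $W\subseteq V$. Choose $I$ such that $D\mapsto(D_k)_{k\in I}$ is an isomorphism from $W$ to $\R^m$, and fix $k_0\in I$. Define the linear map
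$$\Lambda:W\to\R^\kappa,\qquad\Lambda(D)=\bigl(\langle r_{I,b},D\rangle-D_{k_0}\bigr)_b.$$
If $\Lambda$ has a nonzero kernel vector, as it does when $\kappa<m$, then that vector or its negative has $\gamma>0$ and satisfies the conditions. Otherwise $\Lambda$ is bijective, and the preimage of the open negative orthant is a nonempty open subset of $W$. It contains a point with $D_k\ne0$ for all $k\in I$, and this point works.
\end{proof}

\subsubsection{The unwanted equilibrium}

Take $I,D,\gamma$ from Lemma~\ref{lem:D} and a small $\varepsilon>0$. Define a profile $\tau$ in old actions. Players $2$ and $3$ play $a_2$ and $a_3$ with respective probabilities
$$\frac1m+\varepsilon\sum_{k=1}^m\xi_{I,k}\Bigl(\one_{\{a_2=k\}}-\frac1m\Bigr)\qquad\text{and}\qquad\frac1m+\varepsilon\sum_{k=1}^m\zeta_{I,k}D(k,a_3).$$
Types $I$ and $*$ of player $1$ play the same action $a^*$, corresponding to an index $k\in I$ with $D_k=\gamma$. Type $\circ$ plays uniformly on $[m]\setminus\{a^*\}$. Everyone else plays uniformly. By the choice of the prior, $a_1$ is uniform.

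Since the columns of $D$ sum to zero, the law of $(a_2,a_3)$ is $J+\varepsilon^2D$ given $\theta=I$ and $J-\varepsilon^2D$ given $\theta=*$. Given any other $\theta$ it is $J$. By Lemma~\ref{lem:D}, type $I$ is playing a best reply, worth $\varepsilon^2\gamma$, and type $*$ is playing a best reply, worth $0$.

We claim that every other type of every player faces uniformly distributed actions of the others. This has just been shown for player $1$. For the remaining players, merge $I$ and $*$ into one class, and let each other value of $\theta$ form its own class. Given the class, $a_1$ is independent of the other players' types and actions. Given the class and $\xi$, every $\zeta_{I,k}$ has mean zero, so $a_3$ is uniform. As $\theta$ is independent of $\xi$, this proves the claim for player $2$. Exchanging $\xi$ and $\zeta$ proves it for player $3$. Given only the class, $(a_2,a_3)$ has law $J$, which proves it for any further players.

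For all these types, old actions are worth $0$. New actions are worth at most $0$, because $\sigma$ is an equilibrium of the extension. So $\tau$ is an equilibrium, and $u_1(\tau)=p\varepsilon^2\gamma$. This is nonzero, and it is positive if $\kappa<m$. \qed

\subsection{Part (c)}

Player $1$ has actions $[m]$, types $1,\dots,m$ of probability $1/m^2$ each, and a type $\circ$ of probability $1-1/m$. Player $2$ has one type and chooses $c\in[m]^m$. Type $t\in[m]$ gets $\one_{\{c_t=a_1\}}-1/m$, and all other utilities are zero. Uniform play $\sigma$ is an equilibrium worth $0$.

Suppose that $\sigma$ remains an equilibrium of an extension in which player $1$ has at most $m-2$ new actions. Let player $2$ choose $c$ with probability $m^{-m}(1+\sum_td_t(c_t))$, where each $d_t\in\R^m$ has sum zero. The space of these $d$ has dimension $m(m-1)>(m+1)(m-2)$. So some small $d\ne0$ leaves the value of every new action unchanged for every type of player $1$.

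Let each type $t\in[m]$ play a maximizer of $d_t$. It gets $\max_ad_t(a)/m\ge0$, with strict inequality for some $t$. These types have total probability $1/m$, so type $\circ$ can mix in such a way that $a_1$ is uniform. Player $2$ then faces the same distribution as under $\sigma$. The resulting profile is an equilibrium in which player $1$ has positive utility. \qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

\subsection{Part (a)}

For each $i$ fix an atom $a_i^*$ of $\sigma_i$, the \emph{anchor}, and let $p_i=\prod_{j\ne i}\sigma_j(a_j^*)>0$. Add actions $\alpha_i$ and $\beta_i$ with the following gains:
$$
\begin{array}{c|ccc}
\text{own action}&a_{-i}=a_{-i}^*&\text{calm, }a_{-i}\ne a_{-i}^*&\text{alarm}\\\hline
a_i&g_i(a_i,a_{-i})&g_i(a_i,a_{-i})&-1\\
\alpha_i&2g_i(a_i^*,a_{-i})&2g_i(a_i^*,a_{-i})&-2\\
\beta_i&-(2M+1)/p_i&2M+1&0
\end{array}
$$
Against $\sigma_{-i}$ both new actions gain at most $0$, so $\sigma$ is an equilibrium.

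Let $\tau$ be an $S$-equilibrium with $|S|\ge2$, and let $\gamma$ be the gain of a member $i$. If $\tau_i(a_i^*)>0$, then $a_i^*$ gains $\gamma$ and $\alpha_i$ gains $2\gamma$, so $\gamma\le0$.

If $\tau_i(a_i^*)=0$, take $j\in S\setminus\{i\}$. The first column has probability zero for $j$, and in the other two columns $\beta_j$ beats every other action by at least $1$. So $j$ plays $\beta_j$ with probability $1$. Then $i$ always faces an alarm, and again $\gamma\le0$. \qed

\begin{example}\label{ex:atomless}
Two players choose points of $[0,1]$. Both get $1$ if the points coincide and $0$ otherwise. Let $\sigma$ be uniform play.
\end{example}

Here no finite number of new actions gives Pareto-dominance. Let $r(x)\in\R^k$ list the utilities of all new actions of both players against the old action $x$. If $\sigma$ is an equilibrium, then $\mu=\int r\le0$. The support of the law of $r-\mu$ is compact, so $0$ is a finite convex combination $\sum_lc_lw_l$ of points in it. Dirichlet's simultaneous approximation theorem gives nonnegative integers $n_l$, not all zero, with $\|\sum_ln_lw_l\|<1/2$.

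Every neighborhood of $w_l$ has an infinite preimage under $r-\mu$. Choosing distinct points, $n_l$ of them with image close to $w_l$, we get a finite nonempty set $X$ with $\sum_{x\in X}r(x)\le1$ in every coordinate. Uniform play on $X$ is then an equilibrium worth $1/|X|>0$.

\subsection{Part (b)}

We need a function of $d$ vectors that can be varied freely while given functions of fewer vectors stay constant. Call a function \emph{multi-affine} if it is affine in each vector argument separately.

\begin{lemma}\label{lem:hidden}
For all $d,K\ge1$ there is a multilinear map $h:\R^{N_1}\times\dots\times\R^{N_d}\to\R^2$, for suitable $N_j$, with the following property. Let $\varphi_1,\dots,\varphi_K$ be real multi-affine functions on the same domain, each of which ignores at least one argument. Then there are $z_1,\dots,z_{d-1}$ of $\ell_1$-norm at most $1$ and a linear map $Z:\R^2\to\R^{N_d}$ such that, for all $w$ and $l$,
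$$h(z_1,\dots,z_{d-1},Zw)=w,\qquad\varphi_l(z_1,\dots,z_{d-1},Zw)=\varphi_l(0).$$
\end{lemma}

\begin{proof}
If $d=1$, the $\varphi_l$ are constant and we take $h$ to be the identity. Otherwise let $Q=K+1$ and $N_j=KQ^{j-1}+Q$ for $j<d$. Identify $\R^{N_d}$ with the space of multilinear maps $Y:\prod_{j<d}\R^{N_j}\to\R^2$, and set $h(z,Y)=Y(z)$.

For $j=1,\dots,d-1$ in turn, choose a set $B_j$ of $Q$ linearly independent vectors $z_j$, of $\ell_1$-norm at most $1$, that satisfy
$$\varphi_l(z_1,\dots,z_{j-1},z_j,0,\dots,0)=\varphi_l(z_1,\dots,z_{j-1},0,0,\dots,0)$$
for all $l$ and all $z_1\in B_1,\dots,z_{j-1}\in B_{j-1}$. This is possible because these are at most $KQ^{j-1}$ homogeneous linear equations in $z_j$. With $B=\prod_{j<d}B_j$, we have $\varphi_l(z,0)=\varphi_l(0)$ for all $z\in B$.

Now impose the homogeneous linear equations $\varphi_l(z,Y)=\varphi_l(z,0)$ on $Y$, for all $l$ and $z\in B$. Each $\varphi_l$ ignores an argument, so there are at most $KQ^{d-2}<|B|$ distinct nontrivial equations. The map $Y\mapsto(Y(z))_{z\in B}$ is onto $(\R^2)^B$, because each $B_j$ is linearly independent. The image of the solution space therefore has dimension greater than $|B|$. Hence, for some $z\in B$, the map $Y\mapsto Y(z)$ sends the solution space onto $\R^2$. Let $Z$ be a linear right inverse of it.
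\end{proof}

\subsubsection{The game}

Take $h$ from Lemma~\ref{lem:hidden} with $d=n-1$ and $K=n6^n$, and label its two components $+$ and $-$. An action of player $j$ consists of a sign and, for each $i\ne j$, a vector of signs $z_j^i$. The vectors $(z_j^i)_{j\ne i}$ form \emph{block $i$}, and their lengths match the arguments of $h$. The utility of $i$ is the component of $h((z_j^i)_{j\ne i})$ selected by her own sign. Against uniform play $\sigma$ every action is worth $0$, so $\sigma$ is an equilibrium.

Suppose that $\sigma$ is a Pareto-dominant equilibrium of an extension with at most one new action per player. We consider profiles in old actions in which each $j$ draws her sign with mean $s_j\in[-1,1]$ and draws her vectors independently of it and of one another. A vector $z$ of length $N$ is drawn with probability $2^{-N}(1+\langle\mu,z\rangle)$, for a parameter $\mu$ with $\|\mu\|_1\le1$. Its mean is $\mu$.

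Let $r_k$ be the expected utility of the new action of player $k$. If she has none, let it be the expected utility of playing $\sigma_k$. The function $r_k$ is multi-affine in the parameters and ignores those of player $k$. We extend it multi-affinely to all real parameter values.

\subsubsection{A family of profiles}

Start with all vector parameters equal to $0$. For $i=1,\dots,n$ in turn, we replace the parameters of block $i$ by a tuple $(z_1,\dots,z_{d-1},Zw_i)$ given by Lemma~\ref{lem:hidden}, where $w_i\in\R^2$ is a variable.

We apply the lemma to the following functions of block $i$: each $r_k$ with $k\ne i$, and $r_i$ with the last argument of the block set to $0$. We include one copy of these for each $s\in\{0,1\}^n$ and each choice of $w_1,\dots,w_{i-1}\in\{(0,0),(1,0),(0,1)\}$. This gives at most $K$ functions, each ignoring an argument. By multi-affinity, the conclusion of the lemma then holds for all $s$ and all $w_1,\dots,w_{i-1}$.

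Step $i$ thus leaves $r_k$ unchanged for $k\ne i$, and changes $r_i$ by a linear function of $w_i$. In the end we have a valid profile for every $s\in[-1,1]^n$ and all sufficiently small $w_1,\dots,w_n$. In this profile, an old action of $k$ is worth $w_k^+$ or $w_k^-$ according to its sign, and
\begin{equation}\label{eq:triangular}
r_k=c_k(s)+\langle\ell_k(s,w_1,\dots,w_{k-1}),w_k\rangle.
\end{equation}
Here $c_k$ is multi-affine, $\ell_k$ is a polynomial, and neither depends on $s_k$. Also $c_k(0)\le0$, since $\sigma$ is an equilibrium.

\subsubsection{The unwanted equilibrium}

First take $w_k=(\varepsilon_k,\varepsilon_k)$ for every $k$. All old actions of $k$ are then worth $\varepsilon_k$, and~\eqref{eq:triangular} gives
$$r_k-\varepsilon_k=c_k(s)+\lambda_k(s,\varepsilon_1,\dots,\varepsilon_{k-1})\,\varepsilon_k$$
for a polynomial $\lambda_k$. If these $n$ quantities are all nonpositive, the profile is an equilibrium, and Pareto-dominance forces every $\varepsilon_k\le0$. Taking $s=0$ and a single nonzero $\varepsilon_k$, we get $c_k(0)+\lambda_k(0)\varepsilon_k>0$ for all small $\varepsilon_k>0$. Hence $c_k(0)=0$ and $\lambda_k(0)>0$.

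Next let $s=(s_1,0,\dots,0)$, so that $c_k(s)=\gamma_ks_1$ for constants $\gamma_k$. Suppose that some $\gamma_k\ne0$. Choose a small $s_1$ with $\gamma_ks_1<0$, and define successively
$$\varepsilon_j=-\gamma_js_1/\lambda_j(s,\varepsilon_1,\dots,\varepsilon_{j-1}),\qquad j=1,\dots,n.$$
For small enough $s_1$ the denominators are positive and the $\varepsilon_j$ are small. We obtain an equilibrium with $\varepsilon_k>0$, a contradiction. So $c_k(s_1,0,\dots,0)=0$ for all $k$ and $s_1$.

Finally, choose a small nonzero $w_1$ orthogonal to $\ell_1(0)$. Replacing it by $-w_1$ if necessary, assume $\max(w_1^+,w_1^-)>0$. Let $s_1\in\{\pm1\}$ select this maximum, and set $s_k=0$ and $w_k=0$ for $k\ge2$. Every player uses only best old actions, and by~\eqref{eq:triangular} every new action is worth $0$. This is an equilibrium in which player $1$ has positive utility, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

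\subsection{Construction of $\Gamma^h$}

Assume $R,F>0$ and $R+F>M$. Choose $L\in(M-F,R)$, and then $\delta\in(0,M]$ such that
\begin{equation}\label{eq:budget}
\max(0,L)+\delta\le R,\qquad\min(0,L-M)-4\delta\ge-F.
\end{equation}
Let $m=\max_i|A_i|$ and fix $0<\eta<\delta/(Mnm)$. In this section $\|\cdot\|$ is the Euclidean norm, and $e_a$ is the point mass at $a$. For $y\in\Delta A_i$, put
$$z=\frac{y-\sigma_i(t_i)}{\max(\eta,\|y-\sigma_i(t_i)\|)},\qquad\lambda=\|z\|\in[0,1],$$
and define
$$\Phi_i(t_i,a,y)=(1-\lambda)\bigl(u_i(t_i,a)-\delta\bigr)+\lambda L-\delta z(a_i).$$
This function is continuous in $y$.

For $h>0$, let $Y_i^h\subseteq\Delta A_i$ be a finite set that comes within distance $h$ of every point of $\Delta A_i$. In $\Gamma^h$, a new action of player $i$ consists of:
\begin{itemize}
\item a base action $a_i\in A_i$;
\item a report $s_i\in T_i$ and a sign $c_i\in\{\pm1\}$;
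\item a forecast $y_i(j,s)\in Y_j^h$ for each $j\ne i$ and each $s\in T_j$.
\end{itemize}
Let $a$ denote the profile of bases. If the profile is calm for $i$, an old action pays $u_i(t_i,a)$ and a new action pays
$$u_i(t_i,a)+\frac{\delta c_i}{M}\,g_i(t_i,a)-\delta\one_{\{s_i\ne t_i\}}.$$
In an alarm, let $N$ be the set of other players who use new actions. Let $y=y_{\min N}(i,t_i)$ be the forecast of the first of them for the true type of $i$. An old action pays $\Phi_i(t_i,a,y)-2\delta$, and a new action pays
$$\Phi_i(t_i,a,y)-\delta\one_{\{s_i\ne t_i\}}-\frac{\delta}{2n}\sum_{j\in N}\|y_i(j,s_j)-e_{a_j}\|^2.$$
The last amount subtracted, the \emph{forecast loss}, lies in $[0,\delta]$. Moreover
$$\min(0,L-M)-2\delta\le\Phi_i-u_i\le\max(0,L)+\delta.$$
By~\eqref{eq:budget}, $\Gamma^h$ is a finite $(R,F)$-extension.

Against $\sigma_{-i}$, a new action multiplies the expected gain of its base by $1\pm\delta/M\ge0$ and possibly incurs a fine. So $\sigma$ is an equilibrium of $\Gamma^h$.

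\subsection{Part (a)}

Consider an $S$-equilibrium of $\Gamma^h$ with $|S|\ge2$. Let $x_i(t_i)$ be the law of the base action of type $t_i$. Call a type of a member of $S$ \emph{active} if it uses only new actions.

\begin{lemma}\label{lem:active}
Every inactive type of a member of $S$ has gain $0$. If $t_i$ is active, $j\in S\setminus\{i\}$ and $q(t_i,t_j)>0$, then $t_j$ is active, and every forecast it uses satisfies $\|y_j(i,t_i)-x_i(t_i)\|\le h$.
\end{lemma}

\begin{proof}
Suppose that an old action $a_i$ is a best reply for $t_i$. Let $\rho$ be the probability of an alarm given $t_i$, and let $G=\E[g_i(t_i,a_i,a_{-i})\one_{\mathrm{calm}}\mid t_i]$. Switching to a new action with the same base, a true report and sign $\pm1$ changes her utility by at least $\pm\delta G/M+\delta\rho$. Both changes are nonpositive, so $\rho=G=0$. This proves the first claim. It also shows that $t_j$ is active, since $t_j$ faces an alarm with positive probability.

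A player's report affects her own utility only through the fine for lying, so all reports made in equilibrium are true. Her forecasts affect her own utility only through the forecast loss. For type $t_j$, the part of the expected loss that depends on the entry $y=y_j(i,t_i)$ is therefore
$$\frac{\delta}{2n}\,q(t_i\mid t_j)\,\E_{a_i\sim x_i(t_i)}\|y-e_{a_i}\|^2=\frac{\delta}{2n}\,q(t_i\mid t_j)\,\|y-x_i(t_i)\|^2+\text{const}.$$
So $t_j$ uses only points of $Y_i^h$ nearest to $x_i(t_i)$.
\end{proof}

We show that $\Gamma^h$ protects $\sigma$ for all small $h$. If not, there is a sequence $h\to0$ of such equilibria in which some type of a member has positive gain. By Lemma~\ref{lem:active}, that type is active. Pass to a subsequence along which this type, the coalition $S$ and the set of active types are constant, and the laws of the base actions converge. From now on $x$ denotes their limit.

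Fix an active type $t_i$. By Lemma~\ref{lem:active}, it faces an alarm with probability $1$, and the forecast used in $\Phi_i$ converges uniformly to $x_i(t_i)$. Put $d=x_i(t_i)-\sigma_i(t_i)$, and evaluate $z$ and $\lambda$ at $y=x_i(t_i)$. Let $w^x(a_i)$ and $w^\sigma(a_i)$ be the expected utilities of $a_i$ in $\Gamma$, given $t_i$, against $x_{-i}$ and $\sigma_{-i}$.

Type $t_i$ could replace its base action by an independent draw from $\sigma_i(t_i)$, which would not affect its forecast loss. This is not profitable. Taking limits, and using that the coordinates of $d$ sum to zero, we get
\begin{equation}\label{eq:steer}
\delta\langle z,d\rangle\le(1-\lambda)\langle d,w^x\rangle.
\end{equation}
If $\|d\|\ge\eta$, then $\lambda=1$ and the left side is positive, which is impossible. So $\|d\|<\eta$ and $z=d/\eta$.

Let $D$ be the maximum of $\|d\|$ over the active types, and choose $t_i$ attaining it. Given $t_i$, every other player has an active type or follows $\sigma$. The laws of $a_{-i}$ under $x$ and $\sigma$ are thus within $\ell_1$-distance $n\sqrt mD$. It follows that $|w^x(a_i)-w^\sigma(a_i)|\le Mn\sqrt mD$ for all $a_i$. Also $\langle d,w^\sigma\rangle\le0$, because $\sigma$ is an equilibrium of $\Gamma$. Hence $\langle d,w^x\rangle\le MnmD^2$, and~\eqref{eq:steer} gives
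$$\delta D^2/\eta\le MnmD^2.$$
By the choice of $\eta$, we have $D=0$.

So $x$ agrees with $\sigma$ on all active types. For each of them, the conditional expectation of $\Phi_i$ tends to $v_i(t_i)-\delta$. Its utility is at most this expectation, so its gain is eventually negative. This contradicts the choice of the sequence. \qed

\subsection{Part (b)}

Two players choose from $\{0,1\}$. Both get $M$ at $(1,1)$ and $0$ elsewhere, and $\sigma=(0,0)$. In each of the following cases we find, in any finite $(R,F)$-extension, an equilibrium that gives some player positive utility.

\medskip\noindent\textbf{Case $R=0$.} No utility exceeds $M$, so $(1,1)$ is still an equilibrium.

\medskip\noindent\textbf{Case $R>0$ and $R+F\le M$.} Restrict both players to actions with base $1$, and take a Nash equilibrium of this finite game. It gives each player at least $M-F\ge R>0$. An action with base $0$ gives at most $R$, so this profile is an equilibrium of the whole extension.

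\medskip\noindent\textbf{Case $F=0$.} All utilities of the extension are nonnegative. By a theorem of Norde~\cite{Norde}, every finite two-player normal-form game has an equilibrium in which each pure best reply has positive probability. If this equilibrium gave $0$ to both players, every action would be a best reply. Then $(1,1)$ would have positive probability and the utilities would be positive, a contradiction. \qed

\section{Conclusion and Open Problems}\label{sec:conclusion}

Correlated types are no obstacle to making an equilibrium semi-strong and Pareto-dominant. For finite games we found the exact worst-case number of new actions, with and without private information, and the exact range of sufficient rewards and fines. Three questions remain.
\begin{itemize}
\item \textbf{Other classes of type spaces.} For finite games with independent types, the worst-case number of new actions needed for Pareto-dominance is $|A_i|-1$ or $|A_i|$. With arbitrary priors on infinitely many types it is $|A_i|$ or $|A_i|+1$. We do not know the exact value in either case.
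\item \textbf{Size and promises together.} The extension of Theorem~\ref{thm:four} is large. How many actions are needed when $R+F$ is close to $M$?
\item \textbf{Refinements.} In the extension of Theorem~\ref{thm:one}, each old action is weakly dominated by an equal mixture of doubling it and settling. If $\sigma$ is trembling-hand perfect in $\Gamma$, can it be kept so with the same number of new actions?
\end{itemize}

\end{document}
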